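\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Or}{\mathcal O^3}
\newcommand{\C}{\mathbb C}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Ad}{\mathrm{Ad}\rho}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Smoothness of character varieties\\ at incomplete hyperbolic structures of three-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a complete hyperbolic 3-orbifold, Porti proved that the holonomy composed with the principal representation gives a smooth point of the variety of characters in any adjoint complex simple group $G$. The dimension there is half of that for the boundary, and restriction to the boundary is locally injective. We prove the same conclusions for incomplete metrics with singularities of Dehn surgery type, when the tubes have radius at least $\operatorname{arctanh}(1/\sqrt3)$. This is the constant found by Hodgson and Kerckhoff for $\mathrm{PSL}(2,\C)$, and it turns out to work for all $G$ at once. For cone singularities thinner tubes suffice. For closed cone manifolds singular along a link, with cone angles at most $1$, no assumption on the tubes is needed.
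\end{abstract}

\section{Introduction}

This paper concerns the variety of characters
$$
X(\Or,G)=\hom(\pi_1(\Or),G)/\!\!/G
$$
of a compact, connected, orientable 3-orbifold $\Or$ in an adjoint complex simple Lie group $G$. We write $h$ for the Coxeter number of $G$, so $h=n$ for $\mathrm{PSL}(n,\C)$, and $\tau\colon\mathrm{PSL}(2,\C)\to G$ for the principal representation.

Suppose that the interior of $\Or$ has a \emph{complete} non-elementary hyperbolic metric, with holonomy $\hol$. Porti \cite[Theorem~1.1]{Porti} showed that $[\tau\circ\hol]$ is a smooth point of dimension $\frac12\dim X(\partial\Or,G)$, and that restriction to the boundary is locally injective at this point. Here, as in \cite{Porti}, $\dim X(\partial\Or,G)$ refers to the components determined by the restrictions of $\tau\circ\hol$. Our aim is to extend this theorem to the incomplete metrics of hyperbolic Dehn surgery, under conditions that depend neither on $\Or$ nor on $G$.

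A \emph{tube of radius $R$} is the quotient of $(0,R]\times\mathbb R^2$, with the metric
$$
\dd r^2+\sinh^2r\,\dd\theta^2+\cosh^2r\,\dd t^2,
$$
by a lattice $\Lambda$ of translations in $(\theta,t)$, possibly extended by $(\theta,t)\mapsto(-\theta,-t)$. It has \emph{cone angle} $\alpha>0$ if $(\alpha,0)$ is a primitive element of $\Lambda$. A general tube has no cone angle. We call a hyperbolic metric on the interior of $\Or$ a \emph{tubular structure} if:
\begin{itemize}
\item all boundary components have $\chi\le0$, and those with $\chi=0$ correspond to disjoint tubes and rank two cusps;
\item the complement of the open tubes is complete;
\item the holonomy is Zariski dense in the complex group $\mathrm{PSL}(2,\C)$, and so is its restriction to each boundary component with $\chi<0$.
\end{itemize}
The last condition is automatic when all ends are tubes or cusps (Lemma~\ref{lem:dense}). The complete non-elementary metrics are the tubular structures without tubes. Set
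$$
R_0=\operatorname{arctanh}(1/\sqrt3)=0.6584\ldots
$$

\begin{Theorem}\label{thm:main}
Let $\hol$ be the holonomy of a tubular structure on $\Or$. Assume that each tube satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item its radius is at least $R_0$;
\item it has cone angle $\alpha$ and radius at least $\alpha/5$;
\item it has cone angle at most $2\pi/(h-1)$.
\end{enumerate}
Then $X(\Or,G)$ is smooth at $[\tau\circ\hol]$,
$$
\dim_{[\tau\circ\hol]}X(\Or,G)=\frac12\dim X(\partial\Or,G),
$$
and the restriction $X(\Or,G)\to X(\partial\Or,G)$ is injective on a neighborhood of $[\tau\circ\hol]$.
\end{Theorem}

Porti's theorem is the case without tubes. Conditions (a) and (b) do not involve $G$, and (a) allows arbitrarily large cone angles.

For the first application, recall the normalized length of a generalized Dehn filling $(\gamma_1,\dots,\gamma_k)$, $\gamma_j\in H_1(T^2_j,\mathbb R)$, of a cusped manifold. It is $(\sum_j L_j^{-2})^{-1/2}$, where $L_j$ is the length of $\gamma_j$ on the horospherical torus $T^2_j$ rescaled to have area one.

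\begin{Corollary}\label{cor:dehn}
Let $M^3$ be an orientable cusped hyperbolic manifold of finite volume. The conclusions of Theorem~\ref{thm:main} hold, for every $G$, at each of the generalized Dehn fillings of normalized length at least $7.584$ constructed in \cite{HK08}.
\end{Corollary}

\begin{Corollary}\label{cor:cone}
Consider a closed orientable hyperbolic cone 3-manifold whose singular locus is a link, with cone angles at most $\max\{1,2\pi/(h-1)\}$. The conclusions of Theorem~\ref{thm:main} hold for the exterior of the link and the holonomy of the cone structure.
\end{Corollary}

We also obtain local coordinates from the eigenvalues of arbitrary real peripheral classes (Proposition~\ref{prop:coord}).

For complete metrics, the predecessors of Porti's theorem are due to Raghunathan \cite{Rag} for closed manifolds, and to Menal-Ferrer and Porti \cite{MFP1,MFP2} for manifolds and $\mathrm{SL}(n,\C)$. For incomplete metrics the closest work concerns $G=\mathrm{PSL}(2,\C)$. There Hodgson and Kerckhoff treated cone angles at most $2\pi$ in \cite{HK98}, and manifolds of finite volume with tube radius at least $R_0$ in \cite{HK08}. Bromberg \cite{Bro} extended the first result to geometrically finite cone manifolds. In higher rank, Porti's theorem and semicontinuity give the conclusions outside a proper subvariety of the deformation space. That subvariety depends on both $\Or$ and $G$, and this argument does not locate it. We know of no earlier explicit region valid for all manifolds and all groups.

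The proof uses the formula of Matsushima and Murakami \cite{MM} with a boundary term. As in \cite{HK98,HK08}, we study this term by Fourier series on the tubes. In higher rank the standard harmonic representative is too singular along the core for the term to have an evident sign. An energy estimate recovers the sign for all but finitely many frequencies. For the remaining ones we change the representative, using an algebraic inequality that is uniform in the exponents of $G$.

We do not know whether Corollary~\ref{cor:cone} holds in higher rank for all cone angles up to $2\pi$. The constant $R_0$ is optimal for our local inequality (Remark~\ref{rem:sharp}), but we do not claim that it is optimal for the theorem.

\medskip

Section~\ref{sec:char} reduces Theorem~\ref{thm:main} to a vanishing statement. Section~\ref{sec:harm} contains pointwise identities for harmonic forms, and Section~\ref{sec:tube} the analysis on a tube. The vanishing statement is proved in Section~\ref{sec:van}, and the corollaries in Section~\ref{sec:app}.

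\section{Varieties of characters and cohomology}\label{sec:char}

Put $\rho=\tau\circ\hol$. The representation $\mathrm{Ad}\circ\tau$ is the sum of the $V_d=\operatorname{Sym}^{2d}(\C^2)$, where $d$ runs over the exponents of $G$. These satisfy $1\le d\le h-1$. Let $E_d$ be the flat bundle with fibre $V_d$ defined by $\hol$, and let $N$ be the complement of the open tubes in the interior of $\Or$.

\begin{Proposition}\label{prop:van}
Under the hypotheses of Theorem~\ref{thm:main}, let $1\le d\le h-1$. A closed $E_d$-valued $1$-form that is square integrable on $N$ and exact on each tube is exact.
\end{Proposition}

The deduction of the theorem follows \cite[\S6.1]{Porti}. We use the following facts from \cite[\S\S2--4]{Porti}.
\begin{itemize}
\item The composition of $\tau$ with a Zariski dense representation is \emph{good}, that is, irreducible with trivial centralizer. At a good representation, the Zariski tangent space of the variety of characters is the first cohomology group with coefficients in $\mathfrak g$.
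\item Let $\mathcal O^2$ be a closed orientable 2-orbifold and $\rho'$ a representation of its group in $G$. Suppose that $\chi(\mathcal O^2)<0$ and $\rho'$ is good, or that $\chi(\mathcal O^2)=0$ and $\rho'$ is \emph{strongly regular}. The latter means that the image of the translation lattice lies in a connected abelian subgroup and has centralizer of dimension $\operatorname{rank}G$. Then $\rho'$ is a smooth point of the scheme $\hom(\pi_1(\mathcal O^2),G)$, and the corresponding component of $X(\mathcal O^2,G)$ has dimension $\dim H^1(\mathcal O^2,\mathrm{Ad}\rho')$.
\end{itemize}
The second fact applies to every component of $\partial\Or$, since $\tau$ maps parabolic and loxodromic elements to regular elements.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:van}]
A class that vanishes on $\partial\Or$ has a compactly supported representative. By the proposition, $H^1(\Or,\Ad)\to H^1(\partial\Or,\Ad)$ is therefore injective. Poincar\'e duality and the exact sequence of the pair then give
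$$
\dim H^1(\Or,\Ad)=\tfrac12\dim H^1(\partial\Or,\Ad),\qquad H^2(\Or,\Ad)\hookrightarrow H^2(\partial\Or,\Ad).
$$
The obstructions to extending deformations of $\rho$ lie in $H^2(\pi_1(\Or),\Ad)\subset H^2(\Or,\Ad)$, and they are natural under restriction. They vanish on the boundary, where the schemes of representations are smooth. Hence they vanish. Since $\rho$ is good, this proves smoothness and the formula for the dimension.

For local injectivity it suffices to show that a tangent vector $v\in H^1(\Or,\Ad)$ killed by the differential of the restriction map is zero. Such a class vanishes on the boundary components with $\chi<0$.

Let $\gamma$ be an element of the lattice of a tube or a cusp, with loxodromic or parabolic holonomy. Then $\rho(\gamma)$ is regular, and its semisimple part has connected centralizer. So the fundamental characters of the universal covering of $G$ are local coordinates on $G/\!\!/G$ at the class of $\rho(\gamma)$. By Steinberg's theorem \cite{Ste}, their differentials identify $H^1(\langle\gamma\rangle,\Ad)$ with $\C^{\operatorname{rank}G}$. Thus $v$ vanishes on $\langle\gamma\rangle$.

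For a tube, $H^1(\Lambda,\Ad)=\hom(\Lambda,\mathfrak t)$ with $\mathfrak t$ a Cartan subalgebra, and $\Lambda$ is generated by elements with loxodromic holonomy. So $v$ vanishes on the tube. For a cusp, pass to its torus cover. By inflation and restriction, each $V_d$-component of $v$ is represented there by $\dd y\otimes e$, where $y$ is a linear horospherical coordinate and $e$ is fixed by the lattice. At depth $u$ the norm of this form is a constant times $\exp((1-d)u)$, so it is square integrable. The same holds for its average on the orbifold cusp. Proposition~\ref{prop:van} now gives $v=0$.
\end{proof}

\section{Harmonic forms}\label{sec:harm}

Fix $d\ge1$ and put $V=V_d$, $E=E_d$ and $\mu=\sqrt{d(d+1)}$. The bundle $E$ is also associated with the orthonormal frame bundle. So it has a Hermitian product, linear in the first variable, and a unitary connection $\nabla$. In an orthonormal frame $e_1,e_2,e_3$ the flat connection is
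$$
D_j=\nabla_j+J_j,
$$
where $J_j$ is the action of the infinitesimal translation along $e_j$. The tensor $J$ is $\nabla$-parallel and each $J_j$ is Hermitian. In this section we sum over repeated frame indices $j,k,l$. For one of the two orientations,
$$
[J_j,J_k]=i\varepsilon_{jkl}J_l,\qquad J_jJ_j=\mu^2,\qquad J_jJ_lJ_j=(\mu^2-1)J_l .
$$
On sections, $D^*D=\nabla^*\nabla+\mu^2$. A $1$-form $\omega$, with components $\omega_j=\omega(e_j)$, is \emph{harmonic} if it is closed and coclosed:
\begin{equation}\label{eq:harm}
\nabla_j\omega_k-\nabla_k\omega_j=J_k\omega_j-J_j\omega_k,\qquad \nabla_j\omega_j=J_j\omega_j .
\end{equation}
To any $1$-form we associate the real vector field
$$
B_l(\omega)=2\re\langle J_j\omega_j,\omega_l\rangle-\langle J_l\omega_j,\omega_j\rangle+i\varepsilon_{jkl}\langle\omega_k,\omega_j\rangle .
$$

\begin{Lemma}\label{lem:flux}
If $\omega$ is harmonic, then
\begin{equation}\label{eq:div}
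\operatorname{div}B(\omega)=2\mu^2|\omega|^2 .
\end{equation}
For every section $s$,
\begin{equation}\label{eq:shift}
B_l(Ds)-2\mu^2\re\langle D_ls,s\rangle=B_l(\nabla s)-\mu^2\langle J_ls,s\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:harm}, the divergence of the first two terms of $B$ is
$$
2|J_j\omega_j|^2+2\re\langle\nabla_j\omega_k-\nabla_k\omega_j,J_k\omega_j\rangle
=2\mu^2|\omega|^2+2\langle[J_j,J_k]\omega_k,\omega_j\rangle .
$$
The divergence of the third is $-2i\varepsilon_{jkl}\langle J_l\omega_k,\omega_j\rangle$. This proves \eqref{eq:div}.

The contribution of the first two terms to $B_l(Ds)-B_l(\nabla s)$ is
$$
2\mu^2\re\langle\nabla_ls,s\rangle+2\re\langle[J_l,J_j]\nabla_js,s\rangle+(\mu^2+1)\langle J_ls,s\rangle .
$$
That of the third is $-2\re\langle[J_l,J_j]\nabla_js,s\rangle-\langle J_ls,s\rangle$. Adding them gives \eqref{eq:shift}.
\end{proof}

We shall need $B_1$ in coordinates. Put $J_\pm=J_3\mp iJ_2$. Write $x_m$, $|m|\le d$, for the components of $x\in V$ in the usual orthonormal eigenbasis of $J_1$, so that
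$$
(J_1x)_m=mx_m,\quad (J_+x)_m=c_{m-1}x_{m-1},\quad (J_-x)_m=c_mx_{m+1},\quad c_m=\sqrt{\mu^2-m(m+1)} .
$$
Components out of range are zero. Set
$$
n=\omega_1,\qquad p=\omega_3+i\omega_2,\qquad q=\omega_3-i\omega_2,\qquad \ell=J_+p+J_-q=2(J_2\omega_2+J_3\omega_3).
$$
The third term of $B_1$ equals $\frac12(|q|^2-|p|^2)$, and so
\begin{equation}\label{eq:blocks}
B_1(\omega)=\sum_{|m|\le d+1}\Big(m|n_m|^2+\re(\ell_m\bar n_m)-\frac m2\big(|p_{m-1}|^2+|q_{m+1}|^2\big)\Big).
\end{equation}
For $|m|\le d$ we have $|\ell_m|^2\le2(\mu^2-m^2)(|p_{m-1}|^2+|q_{m+1}|^2)$. Hence the $m$-th summand is at most $\mu\big(|n_m|^2+\frac12|p_{m-1}|^2+\frac12|q_{m+1}|^2\big)$ in absolute value. Including $m=\pm(d+1)$, we get
\begin{equation}\label{eq:bound}
|B_1(\omega)|\le(d+1)|\omega|^2 .
\end{equation}

\section{Harmonic forms on a tube}\label{sec:tube}

\subsection{Fourier modes}

On a tube, or on its torus cover, trivialize $E$ by the orthonormal frame in the directions $\partial_r,\partial_\theta,\partial_t$, changing the sign of $\theta$ if necessary. This frame is $g=\exp((t-i\theta)J_3)\exp(rJ_1)$, so
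$$
D=\dd+g^{-1}\dd g=\dd+J_1\,\dd r+H\,(\dd t-i\,\dd\theta),\qquad H=\cosh r\,J_3+i\sinh r\,J_2 .
$$
A \emph{mode of frequency} $\zeta=\kappa+i\lambda$ is a section $s=s(r)e^{i(\kappa\theta+\lambda t)}$ with $D^*Ds=0$. The frequencies that occur on a tube form a lattice. If the tube has cone angle $\alpha$, then $\kappa\in\frac{2\pi}\alpha\mathbb Z$. With $w=\sinh r\cosh r$, the equation for a mode is
\begin{equation}\label{eq:ode}
\frac1w(ws')'=\left(\frac{(\kappa-\cosh r\,J_3)^2}{\sinh^2r}+\frac{(\lambda+\sinh r\,J_2)^2}{\cosh^2r}+\mu^2\right)s .
\end{equation}
This has a regular singularity at $r=0$. For each eigenvector $v$ of $J_3$, with eigenvalue $m$, put $\nu=|\kappa-m|$. The Frobenius method gives one solution $r^\nu v+O(r^{\nu+1})$, and another asymptotic to $r^{-\nu}v$, or to $(\log r)v$ if $\nu=0$. These expansions can be differentiated, and the solutions form a basis. We say that a mode has \emph{finite energy} if $Ds$ is square integrable. The modes of finite energy are spanned by the solutions of the first kind, so they form a subspace of dimension $2d+1$ in a space of dimension $4d+2$.

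The harmonic form $\omega=Ds$ satisfies
\begin{equation}\label{eq:tang}
\cosh r\,\omega_3-i\sinh r\,\omega_2=\zeta s,\qquad
\cosh r\,\omega_3+i\sinh r\,\omega_2=(2H-\bar\zeta)s .
\end{equation}
The \emph{flux} of the mode is the function $f(r)=w\,B_1(Ds)$. By \eqref{eq:div},
\begin{equation}\label{eq:fprime}
f'=2\mu^2w|Ds|^2 .
\end{equation}

\subsection{Modes of finite energy}

\begin{Lemma}\label{lem:high}
A mode of finite energy has $f(R)\ge0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\kappa=0$ or $|\kappa|\ge d$;
\item $R\le R_0$ and $|\kappa|R\ge2\pi/5$;
\item $R=R_0$ and $|\zeta|^2\ge\frac{15}{2d}e^{-d}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The equation $D^*Ds=0$ gives
$$
(w\re\langle D_1s,s\rangle)'=w|Ds|^2,\qquad (w\re\langle s',s\rangle)'=w(|\nabla s|^2+\mu^2|s|^2).
$$
Both functions being differentiated tend to zero as $r\to0$. Together with \eqref{eq:fprime} and \eqref{eq:shift}, this shows that $f$ has a limit $f(0)$, and that for every $r$,
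\begin{equation}\label{eq:residue}
f(0)=f(r)-2\mu^2w\re\langle D_1s,s\rangle=w\big(B_1(\nabla s)-\mu^2\langle J_1s,s\rangle\big).
\end{equation}
As $f$ is nondecreasing, there is nothing to prove if $f(0)\ge0$.

In case (i), at most one exponent $\nu$ lies in $(0,1)$. If there is none, $Ds$ is bounded and $f(0)=0$. Otherwise $Ds=r^{\nu-1}(av,bv,0)+O(1)$, where $a,b$ are scalars of constant modulus and $v$ is an eigenvector of $J_3$. We have $B_1(av,bv,0)=0$, because $\langle J_1v,v\rangle=\langle J_2v,v\rangle=0$. So $f=O(r^\nu)$, and again $f(0)=0$.

In the other cases we may normalize $f(0)=-1$. By \eqref{eq:residue} and \eqref{eq:bound},
$$
1\le(d+1)\,w(|\nabla s|^2+\mu^2|s|^2)=(d+1)(w\re\langle s',s\rangle)' .
$$
Integrate twice, using $r/w\ge\cosh^{-2}r$, to get $|s|^2\ge2\tanh r/(d+1)$. The first equation of \eqref{eq:tang} gives $|\zeta|^2|s|^2\le\cosh2r\,|Ds|^2$. Therefore
\begin{equation}\label{eq:gain}
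f'\ge2d\,|\zeta|^2(1-\sech2r).
\end{equation}

In case (ii) we may assume $d>|\kappa|$, by (i). For $r\le R_0$ we have $1-\sech2r\ge2r^2/(1+2r^2)\ge r^2$. Hence
$$
f(R)\ge-1+\tfrac23(|\kappa|R)^3\geq -1+\tfrac23(2\pi/5)^3>0 .
$$

In case (iii), \eqref{eq:fprime} and \eqref{eq:bound} give $f'\ge-2df$, so $f(1/2)\ge-e^{-d}$. Since $\cosh2R_0=2$,
$$
\int_{1/2}^{R_0}(1-\sech2r)\,\dd r=R_0-\frac12-\frac\pi6+\frac12\arctan(\sinh1)=0.0677\ldots>\frac1{15}.
$$
By \eqref{eq:gain}, $f(R_0)\ge-e^{-d}+2d|\zeta|^2/15\ge0$.
\end{proof}

\subsection{Low frequencies}

For the remaining frequencies we give up finiteness of the energy.

\begin{Lemma}\label{lem:low}
Let $0<|\zeta|^2<\frac{15}{2d}e^{-d}$. The space of all modes of frequency $\zeta$ has a subspace of dimension $2d+1$ on which $f(R_0)\ge0$.
\end{Lemma}

\begin{proof}
We work at $r=R_0$ and put
$$
\beta=e^{-2R_0}=2-\sqrt3=0.2679\ldots,\qquad \xi=e^{-R_0}(\zeta+\beta\bar\zeta),\qquad \sigma=q+\beta p .
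$$
Then
\begin{equation}\label{eq:xi}
0<|\xi|^2\le\beta(1+\beta)^2|\zeta|^2\le3.24\,e^{-d}/d .
\end{equation}
The left hand sides of \eqref{eq:tang} are $\frac12e^{R_0}(q+\beta p)$ and $\frac12e^{R_0}(p+\beta q)$, and $2H=e^{R_0}(J_-+\beta J_+)$. Since $\zeta\ne0$, the values $(n,p,q)$ of $Ds$ at $R_0$ identify the modes with the triples in which $n$ is arbitrary and
\begin{equation}\label{eq:flat}
(J_-+\beta J_+)\sigma=\xi p+\bar\xi q .
\end{equation}
The solutions $(p,q)$ of \eqref{eq:flat} form a space of dimension $2d+1$. On it consider
$$
Q=-\sum_m(m+1)|p_m|^2-\sum_m(m-1)|q_m|^2-\sum_{m\ne0}\frac{|\ell_m|^2}{2m}.
$$
It suffices to find a subspace $S$ of solutions, with $\dim S\ge d$, on which $\ell_0=0$ and $Q\ge0$. Indeed, take $(p,q)\in S$, put $n_m=-\ell_m/2m$ for $m<0$, and leave $n_0,\dots,n_d$ free. Completing squares in \eqref{eq:blocks} gives $2B_1\ge Q$. Notice that $\ell_0=\mu(p_{-1}+q_1)$.

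\medskip\noindent\emph{The case $d=1$.}
On $\{\ell_0=0\}$ we have $Q=2(|q|^2-|p|^2)=-8\im\langle\omega_3,\omega_2\rangle$. For this case only, use Cartesian components in $V=\C^3$, so that $J_js=i\,e_j\times s$. Put $a=\kappa/\sinh r$, $b=\lambda/\cosh r$ and $k=\coth r$. Then
\begin{align*}
\omega_2&=(ias_1-ks_2+is_3,\ ias_2+ks_1,\ ias_3-is_1),\\
\omega_3&=(ibs_1-is_2-k^{-1}s_3,\ ibs_2+is_1,\ ibs_3+k^{-1}s_1).
\end{align*}
The condition $\ell_0=0$ reads $2s_1=as_3-bs_2$, and under it
$$
\im\langle\omega_3,\omega_2\rangle=\frac{k+k^{-1}}4|as_3-bs_2|^2+k|s_2|^2+k^{-1}|s_3|^2+(2+a^2+b^2)\im(\bar s_2s_3).
$$
The determinant of this Hermitian form in $(s_2,s_3)$ is
\begin{equation}\label{eq:det}
\tfrac14\big((k^2-3)a^2+(k^{-2}-3)b^2-(a^2+b^2)^2\big).
\end{equation}
It is negative, since $k^2=3$. So $Q\ge0$ on some line $S$.

\medskip\noindent\emph{The subspace $S$ for $d\ge2$.}
Define $S$ by the $d+1$ conditions
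$$
p_0=\dots=p_{d-1}=0,\qquad p_{-1}=-q_1 .
$$
On $S$ we have $\ell_m=c_mq_{m+1}$ for $m\ge1$. Moreover $m+c_m^2/2m\le\mu^2/2$ for $1\le m\le d$, and $d+1\le\mu^2/2$. Hence $Q\ge Q_+-Q_-$, where
$$
Q_+=\sum_{m\le-2}(|m|-1)|p_m|^2+\sum_{m\le0}(|m|+1)|q_m|^2,\qquad
Q_-=\frac{\mu^2}2\Big(|p_d|^2+\sum_{m\ge2}|q_m|^2\Big).
$$
By homogeneity it is enough to prove that $Q_+\le1$ implies $Q_-\le1$.

Assume $Q_+\le1$ and put $x_m=|p_m|+|q_m|$. Then $x_m=|q_m|=|\sigma_m|$ for $0\le m<d$. Also $|q_0|\le1$ and $|q_{-1}|\le1/\sqrt2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:start}
x_m\le1.16\quad(m\le-2),\qquad |\sigma_{-d}|^2\le\frac1{d+1}+\frac{\beta^2}{d-1}.
\end{equation}

We use two consequences of \eqref{eq:flat}. Its $m$-th component gives
\begin{equation}\label{eq:rec}
c_m|\sigma_{m+1}|\le|\xi|x_m+\beta c_{m-1}|\sigma_{m-1}|,\qquad -d\le m<d .
\end{equation}
Next, the numbers
$$
t_j=(-\beta)^j\left(\binom{2j}j\binom{2d-2j}{d-j}\Big/\binom{2d}d\right)^{1/2},\qquad 0\le j\le d,
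$$
satisfy $t_0=1$, $|t_j|\le\beta^j$ and $c_{d-2j-2}t_{j+1}+\beta c_{d-2j-1}t_j=0$. So \eqref{eq:flat} implies $\sum_jt_j(\xi p+\bar\xi q)_{d-2j}=0$. Dividing by $\xi$ and using $|q_d|\le|\sigma_d|+\beta|p_d|$, we obtain
\begin{equation}\label{eq:top}
(1-\beta)|p_d|\le|\sigma_d|+\sum_{j=1}^d\beta^jx_{d-2j}.
\end{equation}

\medskip\noindent\emph{The case $d=2$.}
Here $|\xi|\le0.47$, $|\sigma_{-2}|\le0.64$, $c_{-2}=c_1=2$ and $c_{-1}=c_0=\sqrt6$. Apply \eqref{eq:rec} with $m=-2$ and then $m=0$ to get $|\sigma_{-1}|\le0.28$ and $|q_1|=|\sigma_1|\le0.27$. So $x_{-1}\le|\sigma_{-1}|+(1+\beta)|q_1|\le0.63$. Now $m=-1$ and $m=1$ give $|\sigma_0|\le0.27$ and $|\sigma_2|\le0.16$. By \eqref{eq:top}, $|p_2|\le0.44$, and then $|q_2|\le0.28$. Thus
$$
Q_-\le3(0.44^2+0.28^2)<1 .
$$

\medskip\noindent\emph{The case $d\ge3$.}
For $-d\le m<d$ we have $c_m\ge\sqrt{2d}$ and $c_{m-1}\le\sqrt2\,c_m$. For $m\le0$ we even have $c_{m-1}\le c_m$. Put $\delta=|\xi|/\sqrt{2d}$. Using \eqref{eq:xi}, and the fact that the worst case is $d=3$,
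$$
\delta\le0.095,\qquad \mu\delta\le0.33,\qquad \mu\beta^{\lfloor d/2\rfloor}\le0.93,\qquad |\sigma_{-d}|\le0.54 .
$$
With $m=0$, \eqref{eq:rec} gives $|q_1|\le\delta+\beta(1/\sqrt2+\beta|q_1|)$, so $|q_1|\le0.31$. Thus the bound $x_m\le1.16$ of \eqref{eq:start} also holds for $m=-1$.

Put $y_m=\mu|\sigma_m|$. Iterating \eqref{eq:rec} upwards from $m=-d$ yields
$$
y_{-1},\,y_0\le\frac{1.16\,\mu\delta}{1-\beta}+\mu\beta^{\lfloor d/2\rfloor}|\sigma_{-d}|\le1.03 .
$$
Then $y_1\le1.03(\delta+\beta)\le0.38$, and $y_{m+1}\le0.095\,y_m+0.38\,y_{m-1}$ for $1\le m<d$. By induction, $y_{2j+1},y_{2j+2}\le0.43\cdot0.475^j$ for $j\ge0$. In particular,
$$
y_m\le0.205\quad(m\ge3),\qquad \Big(\sum_{m\ge2}y_m^2\Big)^{1/2}\le0.55 .
$$
Let $Y_m=y_m+\beta y_{m-2}+\beta^2y_{m-4}+\cdots$, the sum running over nonnegative indices. We have $Y_1,Y_2\le0.71$, and so by induction $Y_m\le0.205+0.71\beta\le0.4$ for $m\ge3$. Now \eqref{eq:top} gives
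$$
(1-\beta)\mu|p_d|\le Y_d+\frac{1.16\,\mu\beta^{\lfloor d/2\rfloor+1}}{1-\beta}\le0.8 .
$$
Hence $\mu|p_d|\le1.1$ and $\mu(\sum_{m\ge2}|q_m|^2)^{1/2}\le0.55+1.1\beta\le0.85$. Therefore
$$
Q_-\le\tfrac12(1.1^2+0.85^2)<1 .
$$
This completes the proof.
\end{proof}

\begin{Remark}\label{rem:sharp}
For $r<R_0$, $\lambda=0$ and small $\kappa\ne0$, the determinant \eqref{eq:det} is positive and $Q$ is negative definite on $\{\ell_0=0\}$. So for $d=1$ Lemma~\ref{lem:low} fails at every smaller radius. The case $d=1$ recovers the threshold of \cite{HK08}. The content of the lemma is that no higher exponent requires a larger radius.
\end{Remark}

\section{Vanishing of cohomology}\label{sec:van}

\subsection{Proof of Proposition~\ref{prop:van}}

Shrink every tube of radius greater than $R_0$ to radius $R_0$. On a tube of radius $R_0$, call a frequency \emph{exceptional} if $0<|\zeta|^2<\frac{15}{2d}e^{-d}$. Thinner tubes satisfy (b) or (c), and have no exceptional frequencies by definition. By Lemma~\ref{lem:high}, every non-exceptional mode of finite energy has nonnegative flux at the boundary of its tube.

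When the group of a tube contains the involution, we work with invariant sections on the torus cover. The involution exchanges the frequencies $\pm\zeta$ and preserves the flux. In that case we count each exceptional pair once, and symmetrize the modes chosen below. Let $a$ be the total number of exceptional frequencies, which is finite.

Let $\omega_0$ be a form as in the proposition. After subtracting an exact form we may assume that it vanishes on the tubes. For each exceptional frequency, choose a complement $C_\zeta$ to the modes of finite energy, so $\dim C_\zeta=2d+1$. Given
\begin{equation}\label{eq:data}
(z,(s_\zeta))\in\C\oplus\bigoplus_\zeta C_\zeta,
\end{equation}
put $\psi=\varrho(r)\sum s_\zeta$, where the cutoff $\varrho$ equals $1$ near $r=0$ and vanishes near $N$. Then $D^*D\psi$ has compact support.

Let $\mathcal W$ be the completion of the compactly supported smooth sections of $E$ for the norm
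$$
\|D\varphi\|^2=\|\nabla\varphi\|^2+\mu^2\|\varphi\|^2 .
$$
The functional $\varphi\mapsto\int\langle z\omega_0+D\psi,D\varphi\rangle$ extends continuously to $\mathcal W$. So there is a unique $\phi\in\mathcal W$ such that
$$
\omega=z\omega_0+D\psi-D\phi
$$
is harmonic. It depends linearly on \eqref{eq:data}, and it is smooth by elliptic regularity. The form $\omega$ is square integrable on $N$. On each tube it equals $D(\psi-\phi)$, and the non-exceptional modes of $\psi-\phi$ have finite energy.

Now require each exceptional mode of $\psi-\phi$ to lie in the subspace given by Lemma~\ref{lem:low}. These are $a(2d+1)$ linear conditions on a space of dimension $1+a(2d+1)$, so they have a nonzero solution \eqref{eq:data}. For this solution, Parseval's identity gives $\int_{\partial N}B_1(\omega)\ge0$.

The field $B(\omega)$ is integrable on $N$, and $N$ is complete with compact boundary. So the divergence theorem applies, by using cutoff functions whose gradients tend uniformly to zero. The vector $e_1=\partial_r$ points into $N$. Therefore \eqref{eq:div} gives
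$$
2\mu^2\int_N|\omega|^2=-\int_{\partial N}B_1(\omega)\le0 .
$$
Thus $\omega$ vanishes on $N$, and hence everywhere, because harmonic forms are real analytic. If $z$ were zero, then $D\psi=D\phi$ would be square integrable, and all the $s_\zeta$ would vanish as well. So $z\ne0$ and $\omega_0$ is exact. \qed

\subsection{Local coordinates}

Suppose that $M^3$ is a manifold with a tubular structure whose ends are all tubes, with tori $T_1^2,\dots,T_k^2$. For a representation near $\rho$, the restriction to $T_j^2$ is conjugate to a unique homomorphism close to $\rho|_{\pi_1(T^2_j)}$ with values in the same maximal torus. Choose a branch of its logarithm and extend it linearly, to get $\mathcal L_j\colon H_1(T^2_j,\mathbb R)\to\mathfrak t$.

\begin{Proposition}\label{prop:coord}
Assume that all tubes have radius at least $R_0$. For any nonzero classes $\gamma_j\in H_1(T_j^2,\mathbb R)$, the map $(\mathcal L_1(\gamma_1),\dots,\mathcal L_k(\gamma_k))$ is a local biholomorphism from $X(M^3,G)$ to $\mathfrak t^k$ at $[\rho]$.
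\end{Proposition}

\begin{proof}
Both spaces are smooth of dimension $k\operatorname{rank}G$. So we must show that a class in $H^1(M^3,E_d)$ that vanishes on every $\gamma_j$ is zero. On the $j$-th tube such a class is represented by $(\kappa\,\dd\theta+\lambda\,\dd t)\otimes v$, where $v$ is a flat section and the nonzero real covector $(\kappa,\lambda)$ annihilates $\gamma_j$. Solving an inhomogeneous version of \eqref{eq:ode}, we add to it a form $Ds(r)$ that makes it harmonic on the tube. This gives a representative $\omega_0$ for which $D^*\omega_0$ has compact support.

Repeat the preceding proof, now declaring the frequency zero exceptional as well. Let $\xi$ correspond to $\kappa+i\lambda$ as in the proof of Lemma~\ref{lem:low}. The values $(n,p,q)$ at $R_0$ of the part of $\omega$ of frequency zero satisfy
$$
(J_-+\beta J_+)\sigma=0,\qquad \xi p+\bar\xi q\in\operatorname{image}(J_-+\beta J_+).
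$$
These conditions define a space of dimension $4d+2$, since $J_-+\beta J_+$ has a one-dimensional kernel. This space contains all limits of solutions of \eqref{eq:flat} for the frequencies $u(\kappa+i\lambda)$, as $u\to0^+$. By Lemma~\ref{lem:low} and compactness of the Grassmannian, it has a subspace of codimension $2d+1$ on which $B_1\ge0$. So the frequency zero contributes $2d+1$ parameters and $2d+1$ conditions. The rest of the argument is unchanged.
\end{proof}

\section{Dehn fillings and cone manifolds}\label{sec:app}

The following argument is standard; compare \cite{HK98}.

\begin{Lemma}\label{lem:dense}
If all ends of a hyperbolic metric on the interior of $\Or$ are tubes or cusps, then its holonomy is Zariski dense.
\end{Lemma}

\begin{proof}
Otherwise the holonomy of a finite covering fixes a point at infinity. The gradient of the Busemann function then defines a unit vector field of divergence $2$ on that covering. The areas of the cross-sections of the ends tend to zero, so the divergence theorem shows that the volume is zero, which is absurd.
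\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dehn}]
Hodgson and Kerckhoff \cite[\S5]{HK08} prove that every generalized Dehn filling of normalized length at least $7.584$ is reached from the complete structure through structures with disjoint tubes of radius at least $R_0$. Apply Lemma~\ref{lem:dense} and Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
The structure is tubular by Lemma~\ref{lem:dense}. If all angles are at most $2\pi/(h-1)$, use Theorem~\ref{thm:main}(c). Suppose then that all angles are at most $1$. We bound the radius of the tubes by a packing argument of the kind used in \cite[\S4]{HK05}.

Let $\Sigma$ be the singular link, and let $R$ be the largest radius for which the open tubes around its components are embedded and disjoint. At this radius there is a tangency. So there is a geodesic segment of length $2R$, orthogonal to $\Sigma$ at its endpoints $o$ and $o'$. Any geodesic segment that meets $\Sigma$ exactly at its two ends has length at least $2R$. Indeed, along a geodesic leaving $\Sigma$, the distance to $\Sigma$ increases until the geodesic exits the tube.

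Consequently the exponential map at $o$ is defined on the disc of radius $2R$ normal to $\Sigma$, and the interior of this disc meets $\Sigma$ only at its center. The disc has some cone angle $\alpha\le1$. It contains a geodesic loop that is based at the boundary point corresponding to $o'$ and goes once around the center. The length $L$ of this loop satisfies
$$
\sinh(L/2)=\sinh(2R)\sin(\alpha/2).
$$
Since $L\ge2R$, we get
$$
\cosh R\ge\frac1{2\sin(1/2)}>1.04>\cosh\frac15 .
$$
So the tubes of radius $1/5$ are embedded and disjoint, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

\end{document}
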